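# Exact Recovery in the General Hypergraph Stochastic Block Model with Polynomially Many Communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact recovery in the general $d$-uniform hypergraph stochastic block model at logarithmic degree, allowing the number $k$ of communities, their sizes and the hyperedge probabilities to change with the number $n$ of nodes. We assume only that the normalized hyperedge probabilities lie between two positive constants and that each community has expected size at least $n^{\varepsilon}$. Let $P_{\rm e}$ be the optimal error probability for classifying one node when all other labels are revealed. For $k\le n^{1/(d-1)-\delta}$, we prove that exact recovery is possible if and only if $nP_{\rm e}\to0$. The exponent $1/(d-1)$ cannot be increased. For every $k$, exact recovery is possible if and only if $nP_{\rm e}\to0$ and almost exact recovery is possible. In terms of the generalized Chernoff–Hellinger divergence, the worst-case threshold for $k=n^{\alpha+o(1)}$ is exactly $\max\{1+\alpha,d\alpha\}$. No condition on second-order degree profiles is needed. The results are information-theoretic, and our estimator is not computationally efficient.

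## I. Introduction

In the stochastic block model (SBM) [1], one tries to infer a hidden partition of $n$ nodes from a random graph. Exact recovery has a sharp threshold at logarithmic degree. This was proved for two symmetric communities in [2], [3], and for any fixed number of communities in [4]. In each case the threshold is local: the whole partition can be recovered as soon as a single node can be classified reliably enough with all other labels known.

The $d$-uniform hypergraph SBM ($d$-HSBM) [5] replaces edges by $d$-sets. Symmetric versions were analyzed in [6], [7]. Zhang and Tan [8] treated general parameters and located the threshold where the minimum generalized Chernoff–Hellinger (GCH) divergence equals one. Their achievability theorem excludes a set $\Xi$ of parameters in which two communities have the same second-order degree profile, and they conjectured that the threshold is also valid on $\Xi$. Dumitriu and Wang [9] extended the threshold to non-uniform hypergraphs under a corresponding separation assumption. Both works require a bounded number of communities, each of linear size.

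We ask how far the local description of the threshold extends. Our setting differs from that of [8] in three ways.

1. The number of communities may grow polynomially in $n$, and their sizes may be of different orders.
2. The hyperedge probabilities may change arbitrarily with $n$ within the logarithmic-degree regime. No symmetry, rank or separation condition is imposed.
3. We seek a necessary and sufficient condition, with no gap at the boundary.

### A. Main Contributions

1. We show that the single-node test decides exact recovery up to $k=n^{1/(d-1)-\delta}$ (Theorems 1 and 2), and that this exponent is optimal (Theorem 4). For graphs, the result covers all models whose communities have polynomial size.
2. For every $k$, we show that the only other obstruction to exact recovery is the failure of almost exact recovery (Theorem 3). For a class that includes random tensors, we locate this second threshold for every polynomial growth rate of $k$ (Theorem 4).
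3. The main technical step is a local-to-global inequality (Theorem 5): a single-node error probability polynomially smaller than $k^{-(d-1)}$ forces almost exact recovery.

The last step combines ideas from two areas. From channel coding we adapt the straight-line bound of Shannon, Gallager and Berlekamp [13], which Wyner [14] used for the Poisson channel, and a symmetrization argument in the spirit of Komlós [15]. From inference on sparse graphs we use the Aizenman–Sims–Starr scheme [16] with the pinning lemma [17], [18], as in [19]. We prove the versions we need, because the alphabet here grows with $n$.

### B. Organization

Section II defines the model and Section III states the results. Section IV introduces the estimator, which is analyzed in Section V. Section VI proves the converse and optimality statements. Section VII lists what remains open.

## II. Preliminaries and Problem Statement

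### A. Notation

Throughout, $d\ge2$ is fixed and
$$L=\log n,\qquad \rho=L/n^{d-1}.$$
For a labeling $z$, we write $z_e$ for its restriction to a set $e$ and $z_{\sim v}$ for the labels of the nodes other than $v$. The Hamming ball of radius $r$ about $z$ is $\mathcal B(z,r)$. "Whp" means with probability $1-o(1)$. Implied constants do not depend on $n$, $k$ or the individual labels.

For a positive random variable $X$, put $\operatorname{Ent}(X)=\mathbb E[X\log X]-\mathbb EX\log\mathbb EX$. For a fixed underlying law, this is a convex functional of $X$. It satisfies
$$\operatorname{Var}(\sqrt X)\le\operatorname{Ent}(X)=\min_{a>0}\mathbb E[X\log(X/a)-X+a].\tag{1}$$
For the inequality, normalize $\mathbb EX=1$. Jensen's inequality then gives $\operatorname{Ent}(X)\ge-\log(\mathbb E\sqrt X)^2\ge1-(\mathbb E\sqrt X)^2$.

### B. The $d$-HSBM

The labels $Z_1,\dots,Z_n$ are independent with law $p=(p_1,\dots,p_k)$, where $k\ge2$. Let $Q$ be a symmetric function on $[k]^d$. Given $Z$, each $d$-set $e$ is a hyperedge of $G$ independently with probability $\rho Q(Z_e)$. The parameters $k,p,Q$ are known and may depend on $n$. We assume that, for some constants $\varepsilon>0$ and $0<q_-\le q_+$,
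$$q_-\le Q\le q_+,\qquad \min_ip_i\ge n^{-1+\varepsilon}.\tag{2}$$
In particular, $k\le n^{1-\varepsilon}$.

### C. Objective

Let $l(y,z)=\min_\sigma n^{-1}|\{v:y_v\ne\sigma(z_v)\}|$, where $\sigma$ ranges over the permutations of $[k]$. An estimator $\widehat Z$ achieves *exact recovery* if $l(\widehat Z,Z)=0$ whp. It achieves *almost exact recovery* if $l(\widehat Z,Z)\to0$ in probability.

## III. Main Results and Discussions

### A. Separation between communities

Let $\mathcal M$ be the set of $\mathbf m\in\mathbb N^k$ with sum $d-1$. Such a vector records how many of $d-1$ nodes lie in each community. Put $w_{\mathbf m}=\prod_sp_s^{m_s}/m_s!$, so that $\sum w_{\mathbf m}=1/(d-1)!$. The *profile* $Q_i:\mathcal M\to[q_-,q_+]$ gives the value of $Q$ on one node labeled $i$ together with $d-1$ nodes described by $\mathbf m$.

For functions on $\mathcal M$, set
$$\langle g,h\rangle=\sum_{\mathbf m}w_{\mathbf m}gh,\qquad \|g\|^2=\langle g,g\rangle,\qquad \mathsf D(g\|h)=\sum_{\mathbf m}w_{\mathbf m}\Big(g\log\frac gh-g+h\Big).$$
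The GCH divergence of [8] is, up to a factor $1+o(1)$,
$$D_+(i,j)=\max_{s\in[0,1]}\psi_{ij}(s),\qquad \psi_{ij}(s)=\sum_{\mathbf m}w_{\mathbf m}\big(sQ_i+(1-s)Q_j-Q_i^sQ_j^{1-s}\big).$$
Let $D_{\min}=\min_{i\ne j}D_+(i,j)$.

When $k$ grows, comparisons of two communities no longer suffice. We use the full $k$-ary test instead.

**Definition 1 (Single-node test).** Let $P_i^{(t)}$ be the law of independent Poisson variables indexed by $\mathcal M$, with means $tLw_{\mathbf m}Q_i(\mathbf m)$, and let $P_i=P_i^{(1)}$. The maximum a posteriori (MAP) rule for deciding among $P_1,\dots,P_k$ with prior $p$ has error probability
$$P_{\rm e}=\sum_{x\in\mathbb N^{\mathcal M}}\Big(\sum_ip_iP_i(x)-\max_ip_iP_i(x)\Big).$$

**Lemma 1.** Let $i\ne j$ and $t\in[0,1]$.

(a) $\sum_x\min\{P_i^{(t)}(x),P_j^{(t)}(x)\}\ge e^{-tLD_+(i,j)-O(\sqrt L)}$, and $D_+(i,j)\le\|Q_i-Q_j\|^2/q_-$.

(b) $(\min_ip_i)\,n^{-D_{\min}-o(1)}\le P_{\rm e}\le k\,n^{-D_{\min}}$.

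(c) Replacing $Q$ by $tQ$ multiplies $P_{\rm e}$ by at most $n^{q_+(1-t)}$.

The proof is in Appendix A. Call a set of labels *separated* if, for some constant $c_0>0$, any two of its members satisfy $\|Q_i-Q_j\|\ge5c_0$. By (a), for fixed $\delta>0$, the labels whose conditional MAP error is at most $n^{-\delta}$ form a separated set.

### B. Main results and discussions

**Theorem 1 (Converse).** Exact recovery is impossible unless $nP_{\rm e}\to0$. If $nP_{\rm e}\to\infty$, every estimator has $\mathbb P(l(\widehat Z,Z)=0)\to0$.

**Theorem 2 (Achievability).** Exact recovery is possible if $nP_{\rm e}\to0$ and $k^{d-1}P_{\rm e}\le n^{-\delta}$ for some constant $\delta>0$. Consequently, if $d=2$ or $k\le n^{1/(d-1)-\delta}$, then
$$\text{exact recovery is possible}\iff nP_{\rm e}\to0.$$

**Theorem 3 (Any number of communities).** Exact recovery is possible if and only if $nP_{\rm e}\to0$ and almost exact recovery is possible.

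Now let $p$ be uniform and $k=n^{\alpha+o(1)}$, with $0<\alpha<1$. Call the model *incoherent with information $I_*>0$* if there is a constant $\bar q\in[q_-,q_+]$ such that, uniformly in $i\ne j$,
$$\langle Q_i-\bar q,Q_j-\bar q\rangle\to0,\qquad \mathsf D(Q_i\|\bar q)\to I_*.$$
Symmetric tensors with i.i.d. nonconstant entries have this property whp (Section VI-B).

**Theorem 4 (A second threshold, and optimality).** Let $0<\alpha<1$.

(a) In an incoherent model, almost exact recovery is possible if $I_*>d\alpha$ and impossible if $I_*<d\alpha$.

(b) For every $\gamma<(d-1)\alpha$, there are models with $k=n^{\alpha+o(1)}$ and $P_{\rm e}\le n^{-\gamma}$ in which almost exact recovery is impossible.

(c) For every $D<\max\{1+\alpha,d\alpha\}$, there are models with $k=n^{\alpha+o(1)}$ and $D_{\min}\ge D$ in which exact recovery is impossible.

**Corollary 1.** Let $k=n^{\alpha+o(1)}$ with $0\le\alpha<1$. Exact recovery is possible whenever
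$$\liminf D_{\min}>\max\{1+\alpha,\,d\alpha\},$$
and no smaller constant has this property. If $\min_ip_i=n^{-o(1)}$, the threshold is $D_{\min}=1$ for every model.

The corollary follows from Lemma 1(b) and Theorems 1, 2 and 4(c). We add three remarks.

1. If $\alpha>1/(d-1)$, take $1<\gamma<(d-1)\alpha$ in Theorem 4(b). Then $nP_{\rm e}\to0$ but recovery fails. Thus the exponent $1/(d-1)$ in Theorem 2 is optimal.
2. For incoherent models with $I_*\ne d\alpha$, Theorems 3 and 4(a) give the complete answer for every $\alpha<1$. Exact recovery is possible precisely when $I_*>d\alpha$ and $nP_{\rm e}\to0$.
3. Achievability extends to tensors with zero entries, given polynomial slack. If $0\le Q\le q_+$, the bound on $p$ in (2) holds, and $\max\{n,k^{d-1}\}P_{\rm e}\le n^{-\delta}$, then exact recovery is possible (Appendix D).

### C. Recovering prior results

Suppose that $k,p,Q$ are fixed. Then exact recovery is possible if and only if $D_{\min}\ge1$. Only the case of equality needs comment. Let $s\in(0,1)$ maximize $\psi_{ij}$, and put $W=\log(P_i/P_j)$. Then
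$$\sum_x\min\{P_i(x),P_j(x)\}=n^{-D_+(i,j)}\,\widetilde{\mathbb E}\min\{e^{(1-s)W},e^{-sW}\},$$
where the expectation is under the Poisson law with profile $Q_i^sQ_j^{1-s}$. Under that law, $W$ is asymptotically normal with variance of order $L$. The expectation therefore tends to zero, and $nP_{\rm e}\to0$.

This special case contains the information-theoretic thresholds of [2], [4], [6], [8], and the information-theoretic form of the conjecture in [8]. A criterion of the form $nP_{\rm e}\to0$ was proved for two symmetric communities in graphs in [3].

### D. Comparisons with results for many communities

Growing $k$ has been studied for assortative planted partition models [10], [11], where the bounds generally match up to constant or logarithmic factors. With many communities, those models are recoverable only when $Q$ is unbounded, so they complement our setting.

Closer to our results is the work of Chen, Suh and Goldsmith [12] on noisy pairwise differences over a large group. Their sufficient condition compares a minimum Hellinger divergence with $\log n$ plus a multiple of the logarithm of the alphabet size, and it is tight up to a constant factor. We treat arbitrary tensors of any order and obtain exact constants.

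## IV. The Posterior-Sampling Estimator

Our estimator $Z'$ is a sample from the posterior law of $Z$ given $G$, drawn independently of $Z$ given $G$. Let $G_t$ be obtained by keeping each hyperedge of $G$ independently with probability $t$. For $t>0$, it is a $d$-HSBM with tensor $tQ$. We repeatedly use the symmetry
$$(Z,Z',G,G_t)\overset{\rm law}{=}(Z',Z,G,G_t).\tag{3}$$

A labeling of $[n]$ or of $[n]\setminus\{v\}$ is *typical* if each label $i$ occurs $(1\pm n^{-\varepsilon/3})np_i$ times. By the Chernoff bound, $Z$, $Z'$ and all $Z_{\sim v}$ are simultaneously typical whp. Under a typical labeling, the number of $(d-1)$-sets described by $\mathbf m$ is
$$N_{\mathbf m}=(1+O(n^{-\varepsilon/3}))\,w_{\mathbf m}n^{d-1}.\tag{4}$$

Let $\xi_v$ be the posterior probability, given $(G,Z_{\sim v})$, of the labels other than the true label $Z_v$.

**Lemma 2.** There are numbers $\mathsf e_i$ with $P_{\rm e}\le\sum_ip_i\mathsf e_i\le2P_{\rm e}$ such that $\mathbb E[\xi_v\mid Z]=(1+o(1))\mathsf e_{Z_v}$, uniformly whenever $Z_{\sim v}$ is typical.

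The proof is in Appendix A.

The tensor may have many approximate symmetries, so we compare labelings through their hyperedge probabilities. For a $(d-1)$-set $f$, put $Q_i^z(f)=Q(i,z_f)$. Define
$$\|g\|_n^2=n^{-(d-1)}\sum_fg(f)^2,\qquad \Delta(y,z)=\sum_{u\in[n]}\|Q^y_{y_u}-Q^z_{z_u}\|_n^2.$$
If $z$ is typical and $i\ne j$ belong to a separated set, then (4) gives
$$\|Q_i^z-Q_j^z\|_n\ge4c_0.\tag{5}$$
Call a node $u$ *matched* if $\|Q^{Z'}_{Z'_u}-Q^Z_{Z_u}\|_n\le c_0$. At most $\Delta(Z,Z')/c_0^2$ nodes are unmatched.

**Lemma 3 (Short lists).** Fix $t\in[0,1)$. For each labeling $z$ and hypergraph $g$, let $\mathcal L(z,g)$ be a set of at most $e^{K_n}$ labelings. These sets may also depend on independent randomness. If $Z'\in\mathcal L(Z,G_t)$ whp, then $\Delta(Z,Z')=O(K_n/L+L)$ whp.

*Proof.* Consider the event
$$\mathcal E=\{Z'\in\mathcal L(Z,G_t),\ Z\in\mathcal L(Z',G_t),\ |G_t|\le q_+nL,\ \Delta(Z,Z')>\Delta_0\}.$$
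The first three conditions hold whp. Let $\operatorname{lik}(z)$ be the probability of the observed $G$ given $G_t$ and the labeling $z$. The event $\mathcal E$ is symmetric in $Z,Z'$. Hence (3) gives
$$\mathbb P(\mathcal E)\le2\,\mathbb P\big(\mathcal E,\ \operatorname{lik}(Z')\ge\operatorname{lik}(Z)\big).$$

Given $(Z,G_t)$, the sets $e\notin G_t$ belong to $G$ independently, with probabilities $(1-t)\rho Q(Z_e)/(1-t\rho Q(Z_e))$. For a fixed labeling $y$, the Bhattacharyya bound shows that $\operatorname{lik}(y)\ge\operatorname{lik}(Z)$ has conditional probability at most
$$\exp\Big(-c\rho\sum_{e\notin G_t}(Q(y_e)-Q(Z_e))^2\Big)\le\exp\Big(-\frac cdL\Delta(y,Z)+O(L^2)\Big),$$
where $c>0$ is a constant. Here we used $\rho|G_t|=O(L^2)$, and the fact that the terms with $u\in f$ contribute $O(1)$ to $\Delta$.

Take a union bound over $y\in\mathcal L(Z,G_t)$. It gives $\mathbb P(\mathcal E)\to0$ when $\Delta_0$ is a large multiple of $K_n/L+L$. ∎

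The next lemma says that the single-node error is stable when the other labels are replaced by nearly equivalent ones.

**Lemma 4 (Stability).** Fix $v$ and a typical labeling $z$ of $[n]\setminus\{v\}$. Let $\mathcal C$ be a nonempty set of labelings $y$ of $[n]\setminus\{v\}$. Suppose that each $y\in\mathcal C$ comes with a permutation $\sigma_y$ such that, for all $i$,
$$\frac12\le\frac{p_{\sigma_y(i)}}{p_i}\le2,\qquad \rho\sum_{f\not\ni v}|Q(\sigma_y(i),y_f)-Q(i,z_f)|\le\kappa.\tag{6}$$
Then
$$\mathbb E\Big[\mathbb P\big(Z'_v\ne\sigma_{Z'_{\sim v}}(Z_v)\,\big|\,Z,\,G,\,Z'_{\sim v}\in\mathcal C\big)\,\Big|\,Z_{\sim v}=z\Big]=O\big(e^{O(\kappa)}P_{\rm e}\big).$$

The proof is in Appendix B.

## V. Theoretical Guarantees (Theorems 2 and 3)

The analysis has two stages. Stage 1 establishes almost exact recovery, and Stage 2 upgrades it to exact recovery.

### A. Stage 1: Almost exact recovery

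**Theorem 5.** If $k^{d-1}P_{\rm e}\le n^{-\delta}$ for some constant $\delta>0$, then $Z'$ achieves almost exact recovery.

By Theorem 4(b), the power $d-1$ is optimal for every $\alpha\in(0,1)$.

The starting point is that a small single-node error prevents many profiles from being close to a common function.

**Lemma 5 (Packing bound).** Let $E\ge\delta L$ for a constant $\delta>0$. Let $\mathcal G$ be a set of labels whose conditional MAP errors are at most $e^{-E}$. For every $\nu:\mathcal M\to[q_-,q_+]$ and every $\beta\ge0$,
$$|\{i\in\mathcal G:L\,\mathsf D(Q_i\|\nu)\le\beta\}|\le\exp\big((\beta-E)_++O(L^{2/3})\big).\tag{7}$$

The proof is in Appendix C. We say that a model has the *packing property* if (7) holds with $E=(d-1)\log k$ for some separated set $\mathcal G$ with $p(\mathcal G)\to1$.

**Lemma 6.** Assume the packing property. For every law $\pi$ on $[k]$, there is a set $\mathcal N(\pi)$ of at most $e^{O(L^{2/3})}$ labels such that
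$$L\sum_{\mathbf m}w_{\mathbf m}\operatorname{Ent}_{i\sim\pi}(Q_i(\mathbf m))\ge H(\pi)+(d-1)\log k-\pi(\mathcal N(\pi)\cup\mathcal G^c)\,d\log k-O(L^{2/3}).$$

*Proof.* Put $\nu=\sum_i\pi_iQ_i$ and $\beta_i=L\,\mathsf D(Q_i\|\nu)$. The left side equals $\sum_i\pi_i\beta_i$.

Rank the labels of $\mathcal G$ by increasing $\beta_i$. Let $r_i$ be the rank of $i$, and put $r_i=k$ for $i\notin\mathcal G$. Write the error term in (7) as $KL^{2/3}$, and let $\mathcal N(\pi)=\{i\in\mathcal G:\log r_i\le KL^{2/3}\}$. For $i\in\mathcal G\setminus\mathcal N(\pi)$, (7) gives
$$\beta_i\ge(d-1)\log k+\log r_i-KL^{2/3}.$$
For the other labels, use $\beta_i\ge0$ and $r_i\le k$. Finally, $\sum_i1/r_i\le2+\log k$, so Gibbs' inequality gives $H(\pi)\le\sum_i\pi_i\log r_i+\log(2+\log k)$. ∎

**Proposition 1.** The packing property implies $H(Z\mid G)=o(nL)$.

We use two standard facts about Poisson observations.

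- Suppose that, given $(Z,U)$, the $Y_f(t)$ are finitely many independent Poisson processes with rates $X_f(Z)>0$. Then (see [20])
$$\frac{d}{dt}I(Z;Y(t)\mid U)=\sum_f\mathbb E\operatorname{Ent}(X_f\mid U,Y(t)).\tag{8}$$
The right side is nonincreasing in $t$ by Jensen's inequality.
- Suppose that a function of independent Poisson variables of total mean $\mu$ changes by at most $c$ when one variable increases by one. Then its variance is at most $c^2\mu$. This is the Poisson Poincaré inequality [21].

For a law $P$ of $X\in[k]^d$, put
$$\Phi_r(P)=\mathbb E\operatorname{Ent}(Q(X)\mid X_1,\dots,X_r).$$
Each $\Phi_r$ is Lipschitz in total variation, uniformly in $k$. Indeed, $(a,b)\mapsto a\log(a/b)$ has bounded gradient on the cone $q_-\le a/b\le q_+$.

*Proof of Proposition 1.*

**Step 1: Reduction to one increment.** Consider a system on $N$ nodes in which each $d$-set $e$ carries a Poisson number of hyperedges with mean $\tau Q(Z_e)$. Let $S=\lceil L^4\rceil$. We also reveal an independent uniform $s\in\{0,\dots,S-1\}$ and the labels of the *pinned* nodes $1,\dots,s$. Let $H_N(\tau)$ be the conditional entropy of the $N$ labels given these observations. Put
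$$\Lambda=\rho\binom{n-1}{d-1}=(1+o(1))\frac{L}{(d-1)!},\qquad \tau_N=\Lambda\Big/\binom{N-1}{d-1}.$$
We will prove that, uniformly for $n/L\le N<n$,
$$H_{N+1}(\tau_{N+1})-H_N(\tau_N)\le o(L).\tag{9}$$

This suffices. The entropy at $N=\lceil n/L\rceil$ is $O(n)$, and $\tau_n=\rho$. Summing (9) therefore gives $H_n(\rho)=o(nL)$. Removing the pinned labels costs at most $S\log k$. Each Poisson count can be coupled with the corresponding Bernoulli variable so that their difference has expected absolute value $O(\rho^2)$. All these differences together have entropy $O(n^d\rho^2L)=O(L^3)$. Hence $H(Z\mid G)=o(nL)$.

To prove (9), work with $N+1$ nodes at rate $\tau_{N+1}$, and let $Z$ denote their labels. Put $v=N+1$. Let $Y$ be the counts on the sets containing $v$, let $\Omega$ be all other observations, and put $W=(\Omega,Y)$. Define
$$\iota=-\log\mathbb P(Z_v\mid W),\qquad \chi=\mathbf 1\{\mathbb E[\iota\mid Z,\Omega]>L^{3/4}\},\qquad \theta=\mathbb P(\chi=1),$$
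where the posterior in $\iota$ is evaluated at the true label. The indicator $\chi$ records whether $Z_v$ is expected to remain very uncertain. It is a function of $(Z,\Omega)$, so (8) remains valid conditionally on $\chi$.

**Step 2: Decoupling.** Write $P\approx P'$ when two random laws have expected total variation distance $o(1)$. Let $\pi_u$ be the law of $Z_u$ given $\Omega$. Let $e$ be an independent uniform ordered $d$-tuple of distinct nodes of $[N]$. Random tuples are always treated as known. With $U=(Y,Z_v,\chi)$, we claim that
$$\operatorname{Law}(Z_e\mid\Omega,U)\approx\bigotimes_{u\in e}\pi_u.\tag{10}$$

Fix $s$. With probability $1-o(1)$, the tuple $e$ contains no pinned node, and we condition on this event. Let $h(r)$ be the entropy of $Z_N$ given the counts on $[N]$ and $Z_1,\dots,Z_r$. Take $R=\lceil L^2\rceil$ disjoint $d$-tuples of unpinned nodes in $[N]$.

By (8), $I(Z;U\mid\Omega)\le I(Z;Y\mid\Omega)+\log(2k)=O(L)$. Exchangeability and the chain rule now give
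$$R\,H(Z_e\mid\Omega,U)\ge dR\,h(s+dR)-O(L).$$
The expected relative entropy between the two sides of (10) is $d\,h(s)-H(Z_e\mid\Omega,U)$. It is therefore at most
$$d\big(h(s)-h(s+dR)\big)+O(L/R).$$
Its average over $s$ is $O(R\log k/S+L/R)=o(1)$. Pinsker's inequality proves (10). By convexity, (10) also holds for subtuples, and with any function of $U$ in place of $U$.

Let $f$ be a uniform ordered $(d-1)$-tuple of distinct nodes of $[N]$, and put $\lambda=\bigotimes_{u\in f}\pi_u$. Let $\pi=\operatorname{Law}(Z_v\mid W)$ and $\pi'=\operatorname{Law}(Z_v\mid W,\chi)$. By (10),
$$\operatorname{Law}(Z_v,Z_f\mid W)\approx\pi\otimes\lambda,\qquad \operatorname{Law}(Z_v,Z_f\mid W,\chi)\approx\pi'\otimes\lambda.\tag{11}$$

For a law $\mu$ on $[k]$, define the following functionals, which also depend on $\Omega$:
$$\begin{aligned}
A(\mu)&=\Lambda\,\mathbb E_f\operatorname{Ent}_{i\sim\mu}\big(\mathbb E_{x\sim\lambda}Q(i,x)\big),\\
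B(\mu)&=\Lambda\,\mathbb E_f\mathbb E_{x\sim\lambda}\operatorname{Ent}_{i\sim\mu}(Q(i,x)),\\
J(\mu)&=\Lambda\,\mathbb E_f\mathbb E_{i\sim\mu}\operatorname{Ent}_{x\sim\lambda}(Q(i,x)).
\end{aligned}$$
Thus $\Lambda\mathbb E_f\Phi_0(\mu\otimes\lambda)=A(\mu)+J(\mu)$ and $\Lambda\mathbb E_f\Phi_1(\mu\otimes\lambda)=J(\mu)$. Let $\bar A,\bar B,\bar J$ be the expectations of $A(\pi),B(\pi),J(\pi)$, and put
$$A_1=\mathbb E[\chi A(\pi')],\qquad B_1=\mathbb E[\chi B(\pi')],\qquad g_1=\mathbb E[\chi H(\pi')].$$

The functional $J$ is linear in $\mu$. Also,
$$B(\mu)-A(\mu)=J(\mu)-\Lambda\,\mathbb E_f\operatorname{Ent}_{x\sim\lambda}\big(\mathbb E_{i\sim\mu}Q(i,x)\big).$$
By convexity of $\operatorname{Ent}$, this is concave in $\mu$ and nonnegative. Since $\pi=\mathbb E[\pi'\mid W]$, we obtain
$$\mathbb EJ(\pi')=\bar J,\qquad \bar B-\bar A\ge B_1-A_1.\tag{12}$$

**Step 3: Adding the node.** We have
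$$\begin{aligned}
H_{N+1}(\tau_{N+1})-H_N(\tau_{N+1})&=H(Z_v)-I(Z;Y\mid\Omega)\\
&\le\log2+H(Z_v\mid\Omega,\chi)-I(Z;Y\mid\Omega,\chi).
\end{aligned}$$
Split the last difference according to the value of $\chi$. On each of the two events, it also equals
$$H(Z_v\mid W,\chi)-I(Z;Y\mid\Omega,Z_v,\chi).$$
By (8), each mutual information is at least its derivative at the end of the observation interval. We evaluate these derivatives using (11).

On $\{\chi=1\}$, the two expressions show that the contribution is at most $u_1-\mathbb E[\chi J(\pi')]+o(L)$, where
$$u_1=\min\{\theta\log k-A_1,\ g_1\}.$$
On $\{\chi=0\}$, use the second expression. Gibbs' inequality and the definition of $\chi$ give
$$\mathbb E[(1-\chi)H(\pi')]\le\mathbb E[(1-\chi)\iota]\le L^{3/4}.$$
This contribution is therefore at most $-\mathbb E[(1-\chi)J(\pi')]+o(L)$. Adding the two contributions and using (12),
$$H_{N+1}(\tau_{N+1})-H_N(\tau_{N+1})\le u_1-\bar J+o(L).\tag{13}$$

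**Step 4: Changing the rate.** By (8), $H_N(\tau)$ is convex and nonincreasing in $\tau$. A direct computation gives $(\tau_N-\tau_{N+1})\binom Nd=\Lambda(d-1)/d$. Hence
$$\begin{aligned}
H_N(\tau_{N+1})-H_N(\tau_N)&\le\frac{d-1}{d}\Lambda\,\mathbb E\Phi_0(\operatorname{Law}(Z_e\mid\Omega))\\
&=\frac{d-1}{d}(\bar A+\bar J)+o(L).
\end{aligned}\tag{14}$$
For the equality, first replace $\Omega$ by $W$ using (10). Then replace $e$ by $(v,f)$ using exchangeability of the unpinned nodes, and apply (11).

**Step 5: Symmetry within a hyperedge.** Let $P=\operatorname{Law}(Z_v,Z_f\mid W)$ and $F_r=\Lambda\mathbb E\Phi_r(P)$. Unless $f$ contains a pinned node, the distribution of $P$ is invariant under permutations of the $d$ coordinates. Thus (11) gives $F_1=\bar J+o(L)$ and $F_{d-1}=\bar B+o(L)$.

For a product law, convexity of $\operatorname{Ent}$ gives
$$\Phi_r-\Phi_{r+1}\ge\operatorname{Ent}\big(\mathbb E[Q(X)\mid X_{r+1}]\big).$$
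By (11), $P$ is close to the product of its marginals. Exchangeability then gives $F_r-F_{r+1}\ge\bar A-o(L)$. Summing over $1\le r\le d-2$,
$$\bar J\ge\bar B+(d-2)\bar A-o(L).\tag{15}$$

**Step 6: Using the packing property.** The average of the $\pi_u$ is the conditional mean of the empirical label distribution on $[N]$. Its expected $\ell_1$ distance from $p$ is at most $\sqrt{k/N}=o(1)$. Hence $\mathbb E_f\lambda\approx p^{\otimes(d-1)}$. It follows that $B(\pi')$ differs from the left side of Lemma 6, evaluated at $\pi'$, by $o(L)$ in mean.

Adding one hyperedge to $Y$ changes $\iota$ by at most $\log(q_+/q_-)$. Therefore $\operatorname{Var}(\iota\mid Z,\Omega)=O(L)$, and Chebyshev's inequality gives
$$\mathbb P(\chi=1,\ \iota\le L^{3/4}/2)=o(1).$$
The set $\mathcal N_1=\mathcal N(\operatorname{Law}(Z_v\mid W,\chi=1))$ is a function of $W$. Consequently,
$$\mathbb P(Z_v\in\mathcal N_1,\ \iota>L^{3/4}/2)\le e^{O(L^{2/3})-L^{3/4}/2}=o(1).$$
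Together with $p(\mathcal G^c)\to0$, these estimates show that $\mathbb E[\chi\,\pi'(\mathcal N(\pi')\cup\mathcal G^c)]=o(1)$. Lemma 6 yields
$$B_1\ge g_1+(d-1)\theta\log k-o(L).\tag{16}$$

**Step 7: Combining the estimates.** Add (13) and (14), and then apply (15) and (12):
$$H_{N+1}(\tau_{N+1})-H_N(\tau_N)\le u_1-\frac{\bar B-\bar A}{d}+o(L)\le u_1-\frac{B_1-A_1}{d}+o(L).$$
Since $A_1\ge0$, the definition of $u_1$ and (16) give
$$d\,u_1\le(\theta\log k-A_1)+g_1+(d-2)\theta\log k\le B_1-A_1+o(L).$$
This proves (9). ∎

**Proposition 2.** If the model with tensor $tQ$ has the packing property for some fixed $t\in(0,1)$, then $Z'$ achieves almost exact recovery.

*Proof.* By Proposition 1 and Markov's inequality, there is $K_n=o(nL)$ such that the list $\{z:\mathbb P(z\mid G_t)\ge e^{-K_n}\}$ contains $Z$ whp. By (3), it also contains $Z'$ whp. Lemma 3 gives $\Delta(Z,Z')=o(n)$ whp.

Thus all but $o(n)$ nodes $u$ are matched and have $Z_u,Z'_u\in\mathcal G$. For two such nodes $u,u'$, apply (5) to both $Z$ and $Z'$ and use the triangle inequality. It shows that $Z_u=Z_{u'}$ if and only if $Z'_u=Z'_{u'}$. The two partitions therefore agree on these nodes. ∎

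*Proof of Theorem 5.* Choose $t<1$ with $q_+(1-t)\le\delta/2$. By Lemma 1(c), the model $tQ$ has single-node error at most $k^{-(d-1)}n^{-\delta/2}$. Let $\mathcal G$ consist of the labels whose conditional MAP errors in that model are at most $k^{-(d-1)}n^{-\delta/4}$. This set is separated, and $p(\mathcal G^c)\le n^{-\delta/4}$. Lemma 5 gives the packing property, so Proposition 2 applies. ∎

### B. Stage 2: From almost exact to exact recovery

Assume that $nP_{\rm e}\to0$ and that almost exact recovery is possible. We show that $Z'$ achieves exact recovery. By (2), every conditional MAP error is at most $n^{-\varepsilon}$, so the whole set $[k]$ is separated.

**Step 1: $\Delta(Z,Z')=o(n)$ whp.** By (3), an almost exact estimator is close to both $Z$ and $Z'$. Hence $l(Z',Z)\le\eta_n$ whp for some $\eta_n\to0$. The list $\{y:l(y,Z)\le\eta_n\}$ has at most $k!\,2^nk^{\eta_nn}=e^{o(nL)}$ members. Apply Lemma 3 with $t=0$.

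**Step 2: $\Delta(Z,Z')=O(n^{\varepsilon/4})$ whp.** We construct a much shorter list.

Sample $R=\lceil KL\rceil$ independent uniform $(d-1)$-sets $f_1,\dots,f_R$, where $K$ is a large constant. For a labeling $y$ and a vector $\zeta\in([k]^{d-1})^R$, define a labeling $\Psi(y,\zeta)$ by
$$\Psi(y,\zeta)_u\in\arg\min_i\sum_{r\le R}\big(Q(y_u,y_{f_r})-Q(i,\zeta_r)\big)^2.$$
Take $y=Z'$ and $\zeta_r=Z_{f_r}$. By Hoeffding's inequality and a union bound over the $k^2$ pairs $(i,j)$, the suitably normalized sums estimate every $\|Q_j^{Z'}-Q_i^Z\|_n^2$ within $c_0^2$ whp. By (5), the rule then returns $Z_u$ at every matched node. Therefore $\Psi(Z',\zeta)\in\mathcal B(Z,r_n)$ whp, for some deterministic integers $r_n=o(n)$ with $r_n\ge n^{\varepsilon/4}$.

Fix $t\in(0,1)$ with $q_+(1-t)\le\varepsilon/8$, and let $\Pi_t$ be the posterior given $G_t$. Apply Lemma 4 to the model $tQ$, with
$$\mathcal C=\mathcal B(Z_{\sim v},3r_n-1),\qquad \sigma_y=\mathrm{id},\qquad \kappa=O(r_nL/n)=o(L).$$
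The inclusions
$$\{z\in\mathcal B(Z,3r_n):z_v\ne Z_v\}\subset\{z:z_{\sim v}\in\mathcal C\}\subset\mathcal B(Z,3r_n)$$
show that the lemma also bounds $\Pi_t(z_v\ne Z_v\mid\mathcal B(Z,3r_n))$. Sum over $v$ and use Lemma 1(c). On the event that all $Z_{\sim v}$ are typical, the mean distance from $Z$ under $\Pi_t(\cdot\mid\mathcal B(Z,3r_n))$ has expectation at most $n^{\varepsilon/8+o(1)}$. By Markov's inequality, whp
$$\Pi_t(\mathcal B(Z,n^{\varepsilon/4}))>\tfrac12\Pi_t(\mathcal B(Z,3r_n)).\tag{17}$$

Let $F(y,G_t)$ maximize $\Pi_t(\mathcal B(z,n^{\varepsilon/4}))$ over $z\in\mathcal B(y,r_n)$. Suppose that (17) holds and $y\in\mathcal B(Z,r_n)$. The balls of radius $n^{\varepsilon/4}$ about $Z$ and about $F(y,G_t)$ both lie in $\mathcal B(Z,3r_n)$, and each carries more than half of its mass. They must intersect. Hence whp $Z\in\mathcal L(Z',G_t)$, where
$$\mathcal L(y,g)=\bigcup_\zeta\mathcal B\big(F(\Psi(y,\zeta),g),\,2n^{\varepsilon/4}\big).$$
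These lists have logarithmic size $O(L^2+n^{\varepsilon/4}L)$. By (3), $Z'\in\mathcal L(Z,G_t)$ whp. Lemma 3 completes the step.

**Step 3: Matching every community.** Work on the event that Step 2 holds and all relevant labelings are typical. Every community has at least $n^\varepsilon/2$ nodes. For each $i$, choose a node $u$ with $Z_u=i$ that contributes least to $\Delta$, and put $\sigma(i)=Z'_u$. Then
$$\|Q^{Z'}_{\sigma(i)}-Q_i^Z\|_n^2=O(n^{-3\varepsilon/4})\qquad\text{for all }i.\tag{18}$$
By (5), $\sigma$ is injective and hence a permutation. Also by (5), every node with $Z'_u\ne\sigma(Z_u)$ is unmatched, so there are $O(n^{\varepsilon/4})$ such nodes. Comparing community sizes gives $p_{\sigma(i)}=(1+o(1))p_i$ uniformly in $i$.

By (18) and the Cauchy–Schwarz inequality, (6) holds with $\kappa=1$, $z=Z_{\sim v}$, $y=Z'_{\sim v}$ and $\sigma_y=\sigma$, simultaneously for all $v$.

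**Step 4: No node is misclassified.** Fix $v$ and a typical $z$. Let $\mathcal C(z)$ consist of all $y$ for which some permutation satisfies (6) with $\kappa=1$. That permutation is unique, because separation gives $\rho\sum_f|Q(i,z_f)-Q(j,z_f)|\ge cL$ for $i\ne j$, with a constant $c>0$. Lemma 4 yields
$$\mathbb P\big(Z_{\sim v}\text{ typical},\ Z'_{\sim v}\in\mathcal C(Z_{\sim v}),\ Z'_v\ne\sigma_{Z'_{\sim v}}(Z_v)\big)=O(P_{\rm e}).$$
The union of these events over $v$ has probability $O(nP_{\rm e})=o(1)$. By Step 3, $Z'=\sigma(Z)$ whp. ∎

This proves sufficiency in Theorem 3. Together with Theorem 5, it proves sufficiency in Theorem 2. Necessity in both theorems follows from Theorem 1 and the fact that exact recovery implies almost exact recovery.

## VI. Proofs of the Converse and of Optimality

### A. Proof of Theorem 1

Let $V=\{1,\dots,\lfloor n/2\rfloor\}$ and $X=\sum_{v\in V}\xi_v$. Whp all $Z_{\sim v}$ are typical, and both $V$ and $V^c$ contain $(1+o(1))np_i/2$ nodes with label $i$, uniformly in $i$. Condition on such a $Z$. By Lemma 2,
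$$\mu:=\mathbb E[X\mid Z]\ge(1-o(1))nP_{\rm e}/2.$$

For $u\ne v$, let $M$ count the hyperedges containing both nodes. Its mean is $O(L/n)$. Let $\xi_u^0,\xi_v^0$ be the values of $\xi_u,\xi_v$ after these hyperedges are deleted. Given $Z$, the variables $M,\xi_u^0,\xi_v^0$ are independent.

Adding one hyperedge multiplies each single-node likelihood ratio by at most $\Gamma=2q_+/q_-$. Hence $\xi_u\le\Gamma^M\xi_u^0$, while $\mathbb E\xi_u\ge\mathbb P(M=0)\mathbb E\xi_u^0$. Conditionally on $Z$, it follows that
$$\mathbb E[\xi_u\xi_v]\le\frac{\mathbb E\Gamma^{2M}}{\mathbb P(M=0)^2}\,\mathbb E\xi_u\,\mathbb E\xi_v=(1+o(1))\,\mathbb E\xi_u\,\mathbb E\xi_v.$$
Thus $\mathbb E[X^2\mid Z]\le\mu+(1+o(1))\mu^2$.

Reveal $Z_{V^c}$ to the estimator. Every label occurs in $V^c$, so a correct partition now determines $Z_V$. Let $\Pi_V$ be the posterior of $Z_V$ given $(G,Z_{V^c})$. The labelings that differ from $Z$ at exactly one node of $V$ have total weight $\sum_{v\in V}\xi_v/(1-\xi_v)\ge X$ relative to $Z$. Hence $\Pi_V(Z_V)\le1/(1+X)$. Up to $o(1)$, the success probability is at most
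$$\mathbb E\max_z\Pi_V(z)\le\Big(\mathbb E\sum_z\Pi_V(z)^2\Big)^{1/2}=\big(\mathbb E\,\Pi_V(Z_V)\big)^{1/2}\le\Big(\mathbb E\frac1{1+X}\Big)^{1/2}.$$
If $nP_{\rm e}$ is bounded below along a subsequence, the Paley–Zygmund inequality bounds this quantity away from one. If $nP_{\rm e}\to\infty$, Chebyshev's inequality shows that it tends to zero. ∎

### B. Proof of Theorem 4

**Part (a), achievability.** Choose $t<1$ and $\eta>0$ with $t(I_*-2\eta)>d\alpha$. For $\nu:\mathcal M\to[q_-,q_+]$, put $h=\log(\bar q/\nu)$. Then
$$\mathsf D(Q_i\|\nu)=\mathsf D(Q_i\|\bar q)+\mathsf D(\bar q\|\nu)+\langle Q_i-\bar q,h\rangle.$$
Suppose that $M$ labels have $\langle Q_i-\bar q,h\rangle\le-\eta$. Summing and using incoherence gives $M\eta\le\|h\|(Mq_+^2+o(M^2))^{1/2}$, so $M=O(1)$.

Thus all but $O(1)$ labels satisfy $L\,\mathsf D(tQ_i\|t\nu)>d\log k$. This proves (7) for the model $tQ$, with $E=(d-1)\log k$ and $\mathcal G=[k]$, when $\beta\le d\log k$. For larger $\beta$, the right side of (7) is at least $k$.

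The set $[k]$ is separated, because $\|Q_i-\bar q\|^2\ge q_-\mathsf D(Q_i\|\bar q)$ and incoherence give $\|Q_i-Q_j\|^2\ge2q_-I_*-o(1)$. Proposition 2 applies.

**Part (a), impossibility.** Compare the law of $G$ given $Z$ with the hypergraph whose edge probabilities all equal $\rho\bar q$. This gives
$$I(Z;G)\le\binom nd\rho\,(d-1)!\,(I_*+o(1))=(I_*/d+o(1))\,nL.$$
An almost exact estimator confines $Z$ whp to a list of size $k!\,2^nk^{o(n)}$. Fano's inequality then forces $H(Z\mid G)=o(nL)$. Since $H(Z)=(\alpha+o(1))nL$, we must have $I_*\ge d\alpha$.

**Random tensors.** Let $k=\lceil n^\alpha\rceil$ and let $p$ be uniform. Draw the entries of $Q$, one for each multiset of labels, independently with the law of a nonconstant random variable $X\in[q_-,q_+]$. Put $\bar q=\mathbb EX$. For $i\ne j$, the three statistics
$$\langle Q_i-\bar q,Q_j-\bar q\rangle,\qquad \mathsf D(Q_i\|\bar q),\qquad \psi_{ij}(1/2)$$
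have means $0$, $\operatorname{Ent}(X)/(d-1)!$ and $\operatorname{Var}(\sqrt X)/(d-1)!$, respectively.

Each tensor entry occurs in at most two terms of each statistic, and $\sum w_{\mathbf m}^2\le k^{-(d-1)}$. By the bounded differences inequality and a union bound, all these statistics are within $o(1)$ of their means whp. Fix such tensors.

Given $\beta>0$ and $b>1$, let $X=\beta(d-1)!$ with probability $1/b$, and $X=b\beta(d-1)!$ otherwise. Taking $a=b\beta(d-1)!$ in (1) and computing the variance gives
$$I_*\le\beta,\qquad D_{\min}\ge\beta(1-b^{-1})(1-b^{-1/2})^2-o(1).$$
Taking $b$ large, we obtain the following. For any $0<\beta'<\beta$, there is an incoherent model with $I_*\le\beta$ and $D_{\min}\ge\beta'$ for all large $n$.

**Part (b).** Choose $\gamma+\alpha<\beta'<\beta<d\alpha$ with $\beta'>0$. Lemma 1(b) gives $P_{\rm e}\le n^{-\gamma}$, and part (a) rules out almost exact recovery.

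**Part (c).** Choose $D<\beta'<\beta<\max\{1+\alpha,d\alpha\}$ with $\beta'>0$. If $\beta<d\alpha$, use part (a). Otherwise $\beta<1+\alpha$.

In that case, suppose that $P_{\rm e}\le1/n$ for infinitely many $n$. At least $k/2$ labels then have conditional error at most $2/n$. Lemma 5 with $\nu=\bar q$ gives $\alpha\le(I_*-1)_+$, a contradiction. Hence $nP_{\rm e}>1$ for all large $n$, and Theorem 1 applies. ∎

## VII. Conclusion, Discussions, and Future Directions

Under (2), the single-node test determines exact recovery up to $k=n^{1/(d-1)-\delta}$, and that exponent is optimal. Beyond it, the only additional requirement is almost exact recovery. Three questions are not settled here.

1. **Computation.** The algorithms of [8], [9] run in polynomial time, whereas posterior sampling need not. Our class contains noisy 3-XOR with $\Theta(n\log n)$ constraints, for which no polynomial-time algorithm is known. See [22] for related lower bounds.
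2. **The global threshold.** For $k$ beyond $n^{1/(d-1)}$, we give an explicit threshold for almost exact recovery in incoherent models, and an optimal sufficient condition for all models. We do not have a formula for an arbitrary tensor.
3. **Other regimes.** Our proofs use the boundedness of $Q$. We do not treat unbounded tensors or non-uniform hypergraphs.

## Appendix A. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* For (a), assume $Q_i\ne Q_j$. The concave function $\psi_{ij}$ vanishes at $0$ and $1$, so it has an interior maximizer $s$. Put $g=Q_i^sQ_j^{1-s}$. The equation $\psi_{ij}'(s)=0$ gives
$$\mathsf D(g\|Q_i)=\mathsf D(g\|Q_j)=D_+(i,j).$$
Under the Poisson law with means $tLw_{\mathbf m}g(\mathbf m)$, the log-likelihood ratios of that law against $P_i^{(t)}$ and $P_j^{(t)}$ both have mean $tLD_+(i,j)$ and variance $O(L)$. Chebyshev's inequality proves the first claim. The second follows from
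$$D_+(i,j)\le\psi_{ij}'(0)=\mathsf D(Q_j\|Q_i)\le\|Q_i-Q_j\|^2/q_-.$$

For (b), the summand defining $P_{\rm e}$ is at least each $\min\{p_iP_i(x),p_jP_j(x)\}$, and at most the sum of these minima over $i<j$. The lower bound follows from (a). The upper bound follows from $\sum_x\min\{P_i(x),P_j(x)\}\le n^{-D_+(i,j)}$ and $\sum_{i<j}(p_i+p_j)\le k$.

For (c), note that $P_i^{(t)}(x)\le n^{q_+(1-t)}P_i(x)$. The function $a\mapsto\sum_ia_i-\max_ia_i$ is homogeneous and nondecreasing in each coordinate. ∎

*Proof of Lemma 2.* Let
$$\mathsf e_i=\sum_xP_i(x)\,\frac{\sum_{j\ne i}p_jP_j(x)}{\sum_jp_jP_j(x)}.$$
Every probability vector $\pi$ satisfies $1-\max_j\pi_j\le1-\sum_j\pi_j^2\le2(1-\max_j\pi_j)$. This gives the bounds on $\sum_ip_i\mathsf e_i$. The term $x=0$ shows that $\mathsf e_i\ge n^{-O(1)}$.

Given $Z_{\sim v}$, the counts of hyperedges at $v$ of each type $\mathbf m$ are sufficient for $Z_v$. Under label $i$, they are independent $\operatorname{Bin}(N_{\mathbf m},\rho Q_i(\mathbf m))$ variables. Suppose that their total is at most $L^2$. By (4), the ratio of their probability mass function to $P_i$ is
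$$\exp O\big(L^2n^{-\varepsilon/3}+L^4/\min_{\mathbf m}N_{\mathbf m}+L^2\rho\big)=1+o(1),$$
uniformly in $i$, since $\min N_{\mathbf m}$ is at least a constant multiple of $n^\varepsilon$. Under both laws, a total exceeding $L^2$ has probability $n^{-\omega(1)}$. The lemma follows. ∎

## Appendix B. Proof of Lemma 4

Condition on $Z_{\sim v}=z$, on $Z_v=i$, and on the hyperedges avoiding $v$. Let $x$ be the family of sets $f$ such that $f\cup\{v\}\in G$. Define
$$R_j(x)=p_j\prod_{f\in x}\rho Q(j,z_f)\prod_{f\notin x}(1-\rho Q(j,z_f)),\qquad s(x)=\sum_{j\ne i}\frac{R_j(x)}{R_i(x)}.$$
Then $x$ has law $R_i/p_i$, and $\xi_v=s/(1+s)$. Define $R_j^y$ in the same way, with $(\sigma_y(j),y)$ in place of $(j,z)$.

Let $\nu$ be the posterior of the other labels given only the hyperedges avoiding $v$, conditioned to lie in $\mathcal C$. It does not depend on $x$. The inner probability in the lemma is at most $\min\{1,s'(x)\}$, where, by Jensen's inequality,
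$$s'(x):=\frac{\sum_y\nu(y)\sum_{j\ne i}R_j^y(x)}{\sum_{y'}\nu(y')R_i^{y'}(x)}\le\sum_{y,y'}\nu(y)\nu(y')\sum_{j\ne i}\frac{R_j^y(x)}{R_i^{y'}(x)}.$$
Fix $y,y'$. By (6), there are functions $h_j\ge0$ with $\rho\sum_fh_j(f)=O(\kappa)$ such that
$$\frac{R_j^y(x)}{R_i^{y'}(x)}\le4e^{4\kappa}\,\frac{R_j(x)}{R_i(x)}\prod_{f\in x}(1+h_j(f)).$$

Expand the product over subfamilies $x'\subset x$. If $|x'|=r$ and $x''=x\setminus x'$, then
$$R_j(x)\le(2q_+\rho)^rR_j(x''),\qquad s(x'')\le\Gamma^rs(x),\qquad \Gamma=2q_+/q_-.$$
Summing first over $x'$, and then over $x''$ and $j\ne i$, we obtain
$$\begin{aligned}
\mathbb E[s'\mathbf 1\{s\le1\}]&\le4e^{4\kappa}\sum_{r\ge0}\frac{O(\kappa)^r}{r!}\,\mathbb E[s\mathbf 1\{s\le\Gamma^r\}]\\
&\le4e^{O(\kappa)}\,\mathbb E\min\{1,s\}.
\end{aligned}$$
Also $\mathbb P(s>1)\le\mathbb E\min\{1,s\}\le2\mathbb E\xi_v$. Average over $i$ and apply Lemma 2. ∎

## Appendix C. Proof of Lemma 5

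We first show that every large collection of profiles in a divergence ball contains a close pair.

**Lemma 7.** Let $R\ge1$ be an integer. Among any $4^R$ labels with $\mathsf D(Q_i\|\nu)\le b$, there are $i\ne j$ with $D_+(i,j)\le b+O(R^{-1/2})$.

*Proof.* Concavity gives $D_+(i,j)\le\psi_{ij}(1/2)+|\psi_{ij}'(1/2)|/2$. Put
$$U_i=(Q_i,-\sqrt{Q_i}\log Q_i),\qquad V_i=(1,\sqrt{Q_i}),\qquad F_i=(U_i,V_i).$$
These are vectors of bounded norm in direct sums of copies of the weighted space on $\mathcal M$. Differentiation gives
$$\psi_{ij}'(1/2)=\langle U_i,V_j\rangle-\langle U_j,V_i\rangle=:\omega(F_i,F_j),$$
where $\omega$ is a bounded antisymmetric bilinear form.

For $0\le r\le R$, let $v_r$ be the least value of $\mathbb E\|F_i-\mathbb EF_i\|^2$ when $i$ is uniform on a subset of $2^{2R-r}$ of the given labels. Since $v_0=O(1)$ and $v_R\ge0$, some $r<R$ satisfies $v_r-v_{r+1}\le O(1/R)$. Let $\mathcal A$ attain $v_r$, and let $\bar F$ be its mean.

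If $\mathcal A$ is split into equal halves with means $\bar F_+$ and $\bar F_-$, then
$$v_r\ge v_{r+1}+\|\bar F_+-\bar F_-\|^2/4.$$
Split at a median of $\langle F_i,u\rangle$. This shows that, for every vector $u$,
$$\mathbb E_{i\in\mathcal A}|\langle F_i-\bar F,u\rangle|=O(\|u\|R^{-1/2}).$$

Now draw $i,j$ independently and uniformly from $\mathcal A$. Since
$$\omega(F_i,F_j)=\omega(F_i-\bar F,F_j)+\omega(\bar F,F_j-\bar F),$$
we have $\mathbb E|\psi_{ij}'(1/2)|=O(R^{-1/2})$. By (1),
$$\mathbb E\psi_{ij}(1/2)=\sum_{\mathbf m}w_{\mathbf m}\operatorname{Var}\big(\sqrt{Q_i(\mathbf m)}\big)\le\mathbb E\,\mathsf D(Q_i\|\nu)\le b.$$
Finally, $\mathbb P(i=j)\le2^{-R}$ and $D_+$ is bounded. Some distinct pair therefore satisfies the claim. ∎

*Proof of Lemma 5.* Let $\mathcal A$ be the set counted in (7). Put
$$N=|\mathcal A|,\qquad M=4^{\lceil L^{2/3}\rceil},\qquad \gamma=\log N-3L^{2/3}.$$
We may assume $\gamma>0$. Let $t=\min\{1,\gamma/\beta\}$, with $t=1$ if $\beta=0$. Under label $i$, write the observation as $X_1+X_2$, where $X_1\sim P_i^{(t)}$ and $X_2\sim P_i^{(1-t)}$ are independent.

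Let $P_\nu^{(t)}$ be the corresponding law with profile $\nu$. For $i\in\mathcal A$, the variable $\log(P_i^{(t)}/P_\nu^{(t)})(X_1)$ has mean at most $\gamma$ and variance $O(L)$. Therefore
$$a_i(x)=P_i^{(t)}(x)\,\mathbf 1\{P_i^{(t)}(x)\le e^{\gamma+L^{2/3}}P_\nu^{(t)}(x)\}$$
has total mass at least $1/2$.

Let $\operatorname{err}_i(x)$ be the error probability of the MAP rule given label $i$ and $X_1=x$. By Lemma 1(a), distinct labels satisfy
$$\operatorname{err}_i(x)+\operatorname{err}_j(x)\ge e^{-(1-t)LD_+(i,j)-O(\sqrt L)}.$$
By Lemma 7, for a large constant $K$ and every $x$, fewer than $M$ labels in $\mathcal A$ have
$$\operatorname{err}_i(x)<\eta:=e^{-(1-t)\beta-KL^{2/3}}.$$
Consequently,
$$Ne^{-E}\ge\sum_{i\in\mathcal A}\sum_xa_i(x)\operatorname{err}_i(x)\ge\eta\Big(\frac N2-Me^{\gamma+L^{2/3}}\Big)\ge\frac{\eta N}4.$$
Thus $E\le(\beta-\gamma)_++O(L^{2/3})$. Since $E\ge\delta L$, this forces $\gamma\le\beta-E+O(L^{2/3})$, which proves (7). ∎

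## Appendix D. Tensors with Zero Entries

We prove the third remark of Section III-B. Add to $G$ an independent hypergraph with edge probability $\theta\rho$, where $\theta>0$ is a small constant. The union has tensor $Q'=(1-\theta\rho)Q+\theta$, which satisfies (2).

Its single-node observation is $\tilde x=x+y$. Here $x$ is the observation for $(1-\theta\rho)Q$, and $y$ is independent Poisson noise of total mean at most $\theta L$. Lemma 1(c) does not use positivity, so the MAP error based on $x$ is at most $(1+o(1))P_{\rm e}$.

Put $r=\eta L$ with $0<\eta<q_+$. Call $x$ *stable* if all $x'\le x$ with $|x-x'|_1\le r$ receive the same MAP decision. Given $\tilde x$, find a stable $x'\le\tilde x$ with $|\tilde x-x'|_1\le r$, if there is one, and output its decision.

This rule is correct whenever $|y|_1\le r$ and $x$ is stable and correctly decoded. Indeed, $x$ is then a candidate. For any other candidate $x'$, the coordinatewise minimum of $x$ and $x'$ is within distance $r$ of both, so their decisions agree.

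Sum the Poisson probabilities over the deleted points. The probability that some deletion of at most $r$ points from $x$ produces a wrong decision is at most
$$(1+o(1))P_{\rm e}\sum_{j\le r}\frac{(q_+L)^j}{j!}\le(1+o(1))P_{\rm e}\,(eq_+/\eta)^{\eta L}.$$
Choose $\eta$ so that the last factor is at most $n^{\delta/3}$. Then choose $\theta$ so that $\mathbb P(|y|_1>r)\le n^{-d-\delta}$. The model $Q'$ has single-node error at most $n^{-\delta/2}/\max\{n,k^{d-1}\}$, and Theorem 2 applies. ∎
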